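# Smallest enclosing balls for collapsing Čech and Rips complexes onto a triangulation of a shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attali and Lieutier proved that the Čech complex of a good sample of a nicely triangulable shape collapses to a triangulation of that shape, and deduced the same for the Rips complex. Their proof uses two sweeps, each with its own geometric analysis and its own perturbation argument. It also requires a study of the reach and the topology of the shape intersected with infinitely many balls.

We give a short proof based on one object, the smallest enclosing ball *with center on the shape*. A minimax argument shows that this ball is unique and does not depend on the points in its interior. All collapses then come from one rule: pair each simplex with the simplex obtained by adding or removing a vertex in the interior of its ball. No contractibility argument and no perturbation is needed. We recover the collapsing theorems of Attali and Lieutier in full, with one hypothesis weakened, and we treat the Rips complex directly.

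## 1 Introduction

This paper gives a simple explanation of why a complex built on a sample of a shape can be collapsed to a triangulation of the shape.

Let $P$ be a finite sample of a compact set $A\subset\mathbb R^d$ with positive reach. At a suitable scale $\alpha$, the Čech and Rips complexes of $P$ have the homotopy type of $A$ [4, 12], but their dimension is usually far too large. Collapses remove simplices without changing the homotopy type, yet in a general complex they may get stuck. Attali and Lieutier [3] showed that a good sequence of collapses exists when $A$ is *nicely triangulable* and $P$ is dense and accurate enough. The sequence first reaches the Čech complex restricted by $A$. It then reaches the nerve of an *$\alpha$-robust covering* of $A$, which can be chosen to triangulate $A$.

In [3], the first phase sweeps space with offsets of $A$ and analyzes how an intersection of balls leaves an offset. The second phase shrinks the cells of a covering and applies a topological lemma with five hypotheses. Checking them requires that $A$, intersected with an infinite family of balls, keep its reach and be contractible. In both phases, simultaneous events are separated by a perturbation. This machinery includes Lemmas 4 to 12 of [3], and we are not aware of another proof of the theorem.

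Our proof uses none of it. The ordinary smallest ball enclosing a set is unique, and it is unchanged when interior points are added or removed. We show that both properties survive when the center is constrained to the non-convex set $A$. The reason is that a weighted average of squared distances is, up to a constant, the squared distance to a single point. It therefore has only one minimum on $A$ when that point is off the medial axis. Both phases follow from this fact.

Several ingredients come from earlier work. Collapsing a nerve along the optima of a function goes back to Wegner [14], and was developed for convex sets with convex union in [5, 7, 10]. Attali, Lieutier and Salinas [4] collapse Rips complexes to Čech complexes using ordinary smallest enclosing balls and sample points near their centers; our pairing rule is modeled on theirs. Bauer and Edelsbrunner [6] use optimality conditions for smallest spheres to collapse Čech complexes to Delaunay complexes in general position. Kim et al. [12] compare restricted and unrestricted Čech complexes to obtain homotopy equivalences, and Attali et al. [1] collapse $\alpha$-complexes onto hypersurfaces. From [3] we keep the two phases, the definitions, and the idea of inflating each vertex by a homothety. No result of [3] is used. The only results we quote are an inequality of Federer and, for Rips complexes, Jung's theorem.

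The results are summarized in Figure 1. Section 3 establishes the properties of smallest balls centered on $A$ (Lemma 1). Section 4 collapses the Čech and Rips complexes to the restricted Čech complex (Theorem 1). Section 5 collapses the latter to the nerve of an $\alpha$-robust covering (Theorem 2). Section 6 deduces the main theorem (Theorem 3). These three statements contain Theorems 2, 3 and 4 of [3], respectively. Section 7 closes with a discussion.

$$
\left.\begin{array}{c}\operatorname{Rips}(P,\alpha)\\[2pt] \operatorname{Cech}(P,\alpha)\end{array}\right\}
\ \overset{\text{Theorem 1}}{\searrow}\ \operatorname{Cech}_A(P,\alpha)
\ \overset{\text{Theorem 2}}{\searrow}\ \operatorname{Nrv}\mathcal C
\ \overset{\text{Theorem 3}}{\approx}\ A
$$

*Figure 1: Plan of the proof. Here $\mathcal C$ is a suitable $\alpha$-robust covering, $\searrow$ denotes a sequence of collapses and $\approx$ a homeomorphism.*

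## 2 Background

We write $B(x,r)$ and $B^\circ(x,r)$ for the closed and open balls with center $x$ and radius $r$. For $X\subset\mathbb R^d$, we denote the convex hull by $\operatorname{Conv}(X)$ and the offset $\bigcup_{x\in X}B(x,\varepsilon)$ by $X^{\oplus\varepsilon}$. For compact sets, $d_H(X,Y)\le\varepsilon$ means that $X\subset Y^{\oplus\varepsilon}$ and $Y\subset X^{\oplus\varepsilon}$. If $c=\sum_i\lambda_iz_i$ is a convex combination, expanding the squares gives, for all $x\in\mathbb R^d$,

$$
\sum_i\lambda_i\|x-z_i\|^2=\|x-c\|^2+s,\qquad\text{where } s=\sum_i\lambda_i\|c-z_i\|^2. \tag{1}
$$

Shapes are always non-empty. Let $A\subset\mathbb R^d$ be closed. Its *medial axis* $\mathcal M_A$ consists of the points with more than one nearest point in $A$. Its *reach* is the distance between $A$ and $\mathcal M_A$. A point $x\notin\mathcal M_A$ has a unique nearest point $\pi_A(x)$. The map $\pi_A$ is continuous: if $x_n\to x$, the sequence $\pi_A(x_n)$ is bounded and each of its limit points is a nearest point of $x$. We use the following form of Federer's inequality [8, Theorem 4.8(7)]. If $r\le\operatorname{Reach}(A)$ is finite, $0<d(c,A)<r$ and $a=\pi_A(c)$, then

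$$
d(w,A)=r\qquad\text{for } w=a+r\,\frac{c-a}{\|c-a\|}. \tag{2}
$$

An *$A$-ball* is a closed ball whose center lies in $A$. For a non-empty compact set $Z$, the radius of a smallest $A$-ball enclosing $Z$ is

$$
\operatorname{Radius}_A(Z)=\min_{a\in A}\,\max_{z\in Z}\|a-z\|.
$$

Let $P\subset\mathbb R^d$ be finite. The *restricted Čech complex* $\operatorname{Cech}_A(P,\alpha)$ consists of the non-empty sets $\sigma\subset P$ with $\operatorname{Radius}_A(\sigma)\le\alpha$. Taking $A=\mathbb R^d$ gives the *Čech complex* $\operatorname{Cech}(P,\alpha)$. The *Rips complex* $\operatorname{Rips}(P,\alpha)$ consists of the non-empty sets $\sigma\subset P$ with diameter at most $2\alpha$. Thus

$$\operatorname{Cech}_A(P,\alpha)\subset\operatorname{Cech}(P,\alpha)\subset\operatorname{Rips}(P,\alpha).$$

By Jung's theorem [11], a set with diameter at most $2\alpha$ lies in a ball of radius $\vartheta\alpha$, where $\vartheta=\sqrt{2d/(d+1)}\in[1,\sqrt2)$.

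The *nerve* $\operatorname{Nrv}\mathcal C$ of a family $\mathcal C=\{C_v\mid v\in V\}$ is the complex of finite non-empty sets $\sigma\subset V$ with $\bigcap_{v\in\sigma}C_v\ne\emptyset$. If a simplex of a complex is properly contained in exactly one other simplex, removing the two is an (elementary) *collapse*. We write $K\searrow L$ when a sequence of collapses leads from $K$ to $L$.

## 3 Smallest balls centered on a shape

In this section, we show that smallest enclosing $A$-balls behave like ordinary ones, provided the convex hull of the enclosed set avoids the medial axis.

**Lemma 1.** *Let $A\subset\mathbb R^d$ be closed and let $Z$ be a non-empty compact set with $\operatorname{Conv}(Z)\cap\mathcal M_A=\emptyset$. There are a point $c\in\operatorname{Conv}(Z)$ and a ball $B=B(a,R)\supset Z$ with $a=\pi_A(c)$, such that $S=\{z\in Z\mid\|z-a\|=R\}$ is non-empty and*

$$
\max_{z\in S}\|x-z\|^2\ \ge\ R^2+\|x-c\|^2-\|a-c\|^2\qquad\text{for all }x\in\mathbb R^d. \tag{3}
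$$

*Moreover, $B$ is the unique smallest $A$-ball enclosing $Z'$, for every compact set $Z'$ with $S\subset Z'\subset B$. In particular, this holds for $Z'=Z$.*

*Proof.* Let $Q$ be the set of convex combinations of the functions $x\mapsto\|x-z\|^2$, $z\in Z$. It is compact, being the convex hull of a compact set in the finite-dimensional space of polynomials of degree at most 2. By (1), each $g\in Q$ has the form $\|x-c_g\|^2+s_g$ with $c_g\in\operatorname{Conv}(Z)$. Its minimum over $A$ is attained at $\pi_A(c_g)$, which depends continuously on $g$.

Choose $g\in Q$ whose minimum over $A$ is as large as possible. Set $c=c_g$, $a=\pi_A(c)$ and $R=\sqrt{g(a)}$. Given $z\in Z$ and $0<t\le1$, the function $g_t(x)=(1-t)g(x)+t\|x-z\|^2$ belongs to $Q$. At its minimizer $a_t$ over $A$,

$$
R^2\ \ge\ g_t(a_t)\ =\ (1-t)g(a_t)+t\|a_t-z\|^2\ \ge\ (1-t)R^2+t\|a_t-z\|^2 .
$$

Hence $\|a_t-z\|\le R$. Letting $t\to0$ gives $\|a-z\|\le R$, so $Z\subset B$.

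Write $g(x)=\sum_i\lambda_i\|x-z_i\|^2$ with $z_i\in Z$, $\lambda_i>0$ and $\sum_i\lambda_i=1$. Since $g(a)=R^2$, all the $z_i$ lie in $S$. The left side of (3) is therefore at least $g(x)$, and the right side equals $g(x)$.

Finally, let $S\subset Z'\subset B$. A ball centered at $a$ needs radius $R$ to enclose $Z'$. Any other center $x\in A$ satisfies $\|x-c\|>\|a-c\|$, so by (3) it needs a radius larger than $R$. ∎

The principle that unique minimizers force a minimax equality is known in much greater generality; see Ricceri [13].

To apply Lemma 1 to simplices spanned by sample points, we need their convex hulls to stay close to $A$. The following bound is from [2, Lemma 14], and we include a proof. With $r$ and $\varepsilon$ understood, set

$$
\beta(\rho)=r-\sqrt{(r-\varepsilon)^2-\rho^2}\qquad\text{for }0\le\rho<r-\varepsilon .
$$

**Lemma 2.** *Let $A$ be compact with $\operatorname{Reach}(A)\ge r$. If $Z\subset A^{\oplus\varepsilon}$ lies in a ball of radius $\rho<r-\varepsilon$, then $d(c,A)\le\beta(\rho)<r$ for all $c\in\operatorname{Conv}(Z)$.*

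*Proof.* Write $c=\sum_i\lambda_iz_i$ with $z_i\in Z$, and assume $\delta=d(c,A)>0$. Evaluating (1) at the center of the given ball yields $s\le\rho^2$. Some $z_i$ is thus within distance $\rho$ of $c$, and $\delta\le\rho+\varepsilon<r$. The point $w$ of (2) is at distance $r-\delta$ from $c$ and at distance at least $r-\varepsilon$ from every $z_i$. Evaluating (1) at $w$ yields $(r-\varepsilon)^2\le(r-\delta)^2+\rho^2$, that is, $\delta\le\beta(\rho)$. ∎

## 4 Collapsing onto the restricted Čech complex

In this section, we carry out the first phase. We start with a criterion for collapsing that will serve in both phases. It is a standard matching argument from discrete Morse theory [9]. Unrelated simplices are allowed to have the same value, which is why no perturbation will be needed.

**Lemma 3.** *Let $L\subset K$ be finite simplicial complexes. Suppose each $\sigma\in K\setminus L$ is given a real value $\mu(\sigma)$ and a pivot vertex $q(\sigma)$ such that:*

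*(a) if $\sigma\subset\tau$ both lie in $K\setminus L$, then $\mu(\sigma)\le\mu(\tau)$, and equality implies $q(\sigma)=q(\tau)$;*

*(b) both $\sigma\cup\{q(\sigma)\}$ and $\sigma\setminus\{q(\sigma)\}$ lie in $K\setminus L$ and have value $\mu(\sigma)$.*

*Then $K\searrow L$.*

*Proof.* By (a), the two simplices in (b) have the same pivot. So $K\setminus L$ is partitioned into pairs $\{\sigma,\sigma\cup\{q\}\}$ with a common value and a common pivot $q\notin\sigma$. Among the pairs of largest value, choose one in which $\sigma$ has the most vertices.

Let $\tau\in K$ contain $\sigma$. Then $\tau\notin L$, and by (a) it has value $\mu(\sigma)$ and pivot $q$. The smaller member of its pair is $\tau\setminus\{q\}\supset\sigma$, and our choice forces $\tau\setminus\{q\}=\sigma$. Thus $\sigma\cup\{q\}$ is the only simplex properly containing $\sigma$, and removing the pair is a collapse. The remaining complex still satisfies (a) and (b), so we conclude by induction. ∎

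**Theorem 1.** *Let $A\subset\mathbb R^d$ be compact, let $r\le\operatorname{Reach}(A)$ be a real number, and let $P$ be a finite set with $d_H(A,P)\le\varepsilon$. Let $\alpha\ge0$.*

*(i) If $\alpha<r-\varepsilon$ and $\beta(\alpha)+\varepsilon\le\alpha$, then $\operatorname{Cech}(P,\alpha)\searrow\operatorname{Cech}_A(P,\alpha)$.*

*(ii) If $\vartheta\alpha<r-\varepsilon$ and $\sqrt{(\vartheta\alpha)^2+\beta(\vartheta\alpha)^2}+\varepsilon\le2\alpha$, then $\operatorname{Rips}(P,\alpha)\searrow\operatorname{Cech}_A(P,\alpha)$.*

*Proof.* In case (i), let $K=\operatorname{Cech}(P,\alpha)$ and $\rho=\alpha$. In case (ii), let $K=\operatorname{Rips}(P,\alpha)$ and $\rho=\vartheta\alpha$. In both cases, $\varepsilon\le\alpha$ and every simplex of $K$ lies in a ball of radius $\rho$. Let $L=\operatorname{Cech}_A(P,\alpha)$. For each $a\in A$, fix a point $q_a\in P$ with $\|q_a-a\|\le\varepsilon$.

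By Lemmas 2 and 1, each $\sigma\in K\setminus L$ has a unique smallest enclosing $A$-ball $B(a,R)$, and $R>\alpha$ because $\sigma\notin L$. We give $\sigma$ the value $R$ and the pivot $q=q_a$, and check the conditions of Lemma 3.

(a) If $\sigma\subset\tau$, the ball of $\tau$ encloses $\sigma$. So it has a larger radius than the ball of $\sigma$, or else it is the same ball.

(b) Since $\|q-a\|\le\varepsilon<R$, the pivot lies in the interior of $B(a,R)$. By Lemma 1, the sets $\sigma\setminus\{q\}$ and $\sigma\cup\{q\}$ are non-empty and have $B(a,R)$ as their smallest enclosing $A$-ball. In particular, neither lies in $L$. It remains to show that $\sigma\cup\{q\}\in K$.

Let $B(o,\rho_\sigma)$ be the ordinary smallest ball enclosing $\sigma$, so that $\rho_\sigma\le\rho$. We have

$$
\rho_\sigma^2+\|a-o\|^2\ \le\ R^2\ \le\ \rho_\sigma^2+\beta(\rho)^2. \tag{4}
$$

The left inequality follows from (3) for the shape $\mathbb R^d$, where the center and the point $c$ both equal $o$, evaluated at $x=a$. The right inequality follows from (3) for the shape $A$ evaluated at $x=o$, because $\|a-c\|\le\beta(\rho)$ by Lemma 2.

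In case (i), (4) gives $\|a-o\|\le\beta(\alpha)$. Hence $\|q-o\|\le\varepsilon+\beta(\alpha)\le\alpha$, and $\sigma\cup\{q\}\subset B(o,\alpha)$. In case (ii), (4) gives $\|q-p\|\le\varepsilon+R\le2\alpha$ for all $p\in\sigma$. In both cases, $\sigma\cup\{q\}\in K$. ∎

**Remark.** Theorem 2 of [3] is statement (i) under the stronger assumptions $d_H(A,P)<\varepsilon$, $\sqrt2\,\alpha<r-\varepsilon$ and $\beta(\alpha)+\varepsilon<\alpha$. In particular, (i) applies when $\varepsilon<(3-\sqrt8)\,r$ and $\alpha=(2+\sqrt2)\,\varepsilon$.

## 5 Collapsing onto the nerve of an $\alpha$-robust covering

In this section, we apply the same two tools, Lemmas 1 and 3, after inflating each sample point into a convex body. We first recall two notions from [3]. The *$\alpha$-hull* $\operatorname{Hull}_\alpha(X)$ is the intersection of the closed balls of radius $\alpha$ that contain $X$. A covering of $A$ means a family of subsets of $A$ whose union is $A$.

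**Definition 1.** A covering $\mathcal C=\{C_v\mid v\in V\}$ of $A$ is *$\alpha$-robust* if each $C_v$ lies in an open ball of radius $\alpha$ and the family $\{A\cap\operatorname{Hull}_\alpha(C_v)\mid v\in V\}$ has the same nerve as $\mathcal C$.

**Theorem 2.** *Let $A\subset\mathbb R^d$ be compact, let $0\le\alpha<\operatorname{Reach}(A)$, and let $\mathcal C=\{C_v\mid v\in V\}$ be an $\alpha$-robust covering of $A$ by compact sets. Let $P$ be finite and let $f:V\to P$ be an injection with $C_v\subset B^\circ(f(v),\alpha)$ for all $v$. Then $\operatorname{Cech}_A(P,\alpha)\searrow f(\operatorname{Nrv}\mathcal C)$.*

*Proof.* Write $K=\operatorname{Cech}_A(P,\alpha)$ and $L=f(\operatorname{Nrv}\mathcal C)$. We discard the empty cells, which play no role, and note that the hypotheses force $\alpha>0$. For $p\in P$, define

$$
Z_p=\begin{cases}\{z\in\mathbb R^d\mid C_v\subset B(z,\alpha)\}&\text{if }p=f(v),\\ B(p,2\alpha)&\text{if }p\notin f(V).\end{cases}
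$$

In the first case, $Z_p=\bigcap_{x\in C_v}B(x,\alpha)$, and $C_v$ is a compact subset of $B^\circ(p,\alpha)$. In both cases, therefore, $Z_p$ is a compact convex set with $p$ in its interior. For $t\in[0,1]$ and non-empty $\sigma\subset P$, set

$$
Z_p(t)=p+t\,(Z_p-p),\qquad Z_\sigma(t)=\bigcup_{p\in\sigma}Z_p(t),\qquad R_\sigma(t)=\operatorname{Radius}_A\big(Z_\sigma(t)\big).
$$

The function $R_\sigma$ is continuous, because the points of $Z_\sigma(t)$ move at bounded speed. It is also strictly increasing. Indeed, for $t<t'$ the set $Z_p(t)$ lies in the interior of $Z_p(t')$, so a ball enclosing $Z_\sigma(t')$ can be shrunk and still enclose $Z_\sigma(t)$.

At $t=0$, we have $R_\sigma(0)\le\alpha$ if and only if $\sigma\in K$. At $t=1$, consider the inclusion $Z_p\subset B(a,\alpha)$. It never holds if $p\notin f(V)$, and it means $a\in\operatorname{Hull}_\alpha(C_v)$ if $p=f(v)$. By robustness, $R_\sigma(1)\le\alpha$ if and only if $\sigma\in L$. It follows that $L\subset K$ and that

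$$
\sigma\in K\setminus L\iff R_\sigma(t_\sigma)=\alpha\ \text{ for a (necessarily unique) } t_\sigma\in[0,1). \tag{5}
$$

For each $a\in A$, fix an index $v_a$ with $a\in C_{v_a}$. Let $\sigma\in K\setminus L$. The convex hull of $Z_\sigma(t_\sigma)$ lies in an $A$-ball of radius $\alpha<\operatorname{Reach}(A)$, so it avoids $\mathcal M_A$. By Lemma 1, $Z_\sigma(t_\sigma)$ has a unique smallest enclosing $A$-ball $B(a,\alpha)$. We give $\sigma$ the value $-t_\sigma$ and the pivot $q=f(v_a)$, and check the conditions of Lemma 3.

(a) If $\sigma\subset\tau$, the ball of $\tau$ encloses $Z_\sigma(t_\tau)$. Hence $R_\sigma(t_\tau)\le\alpha$ and $t_\tau\le t_\sigma$. If $t_\tau=t_\sigma$, the two balls coincide by uniqueness, and so do the pivots.

(b) Since $a\in C_{v_a}$, we have $Z_q\subset B(a,\alpha)$. Since $t_\sigma<1$, the set $Z_q(t_\sigma)$ lies in the interior of this ball. Adding $q$ to $\sigma$, or removing it, therefore changes $Z_\sigma(t_\sigma)$ only inside the open ball. By Lemma 1, the resulting set $\sigma'$ is non-empty and $R_{\sigma'}(t_\sigma)=\alpha$. By (5), $\sigma'\in K\setminus L$ and $t_{\sigma'}=t_\sigma$. ∎

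## 6 Nicely triangulable shapes

In this section, we deduce the main theorem. As in [3], the remaining step is to see that a fine enough nice triangulation is the nerve of an $\alpha$-robust covering.

Let $T$ be a finite simplicial complex with vertex set $V$ and underlying space $|T|$. The *open star* $\operatorname{St}_T(v)$ is the set of points of $|T|$ with a positive barycentric coordinate at $v$. The nerve of the family of open stars is $T$ itself. We call $T$ a *triangulation* of $A$ if $|T|$ is homeomorphic to $A$.

**Definition 2** ([3])**.** A triangulation $T$ of $A$ is *$(\rho,\delta)$-nice* if there are a homeomorphism $h:|T|\to A$ and a covering $\mathcal C=\{C_v\mid v\in V\}$ of $A$ by compact sets, with $\operatorname{Nrv}\mathcal C=T$, such that for all $\sigma\in T$ and $v\in V$,

$$
h(|\sigma|)\subset\bigcup_{u\in\sigma}C_u,\qquad C_v\subset B^\circ(h(v),\rho),\qquad A\cap\operatorname{Conv}(C_v)^{\oplus\delta}\subset h(\operatorname{St}_T(v)).
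$$

The set $A$ is *nicely triangulable* if, for some $\rho_0,\eta_0>0$, it has a $(\rho,\eta_0\rho)$-nice triangulation for every $0<\rho<\rho_0$.

To compare $\alpha$-hulls with convex hulls, a crude version of [3, Lemma 14] suffices.

**Lemma 4.** *Let $C$ be a non-empty compact set in a ball of radius $\rho$. If $0<\delta\le\alpha$ and $4\rho^2\le\alpha\delta$, then $\operatorname{Hull}_\alpha(C)\subset\operatorname{Conv}(C)^{\oplus\delta}$.*

*Proof.* Let $x\notin\operatorname{Conv}(C)^{\oplus\delta}$ and let $m$ be its nearest point in $\operatorname{Conv}(C)$. Set $u=(x-m)/\|x-m\|$ and $z=m-(\alpha-\delta)u$. Then $\|x-z\|>\alpha$. Every $y\in C$ satisfies $\langle y-m,u\rangle\le0$ and $\|y-m\|\le2\rho$, so

$$
\|y-z\|^2\ \le\ 4\rho^2+(\alpha-\delta)^2\ \le\ \alpha\delta+\alpha(\alpha-\delta)\ =\ \alpha^2 .
$$

Thus $B(z,\alpha)$ contains $C$ but not $x$. ∎

**Theorem 3.** *Let $A\subset\mathbb R^d$ be nicely triangulable and let $0<\alpha<\operatorname{Reach}(A)$. There is $\varepsilon_0>0$ such that the following hold for every finite set $P\subset\mathbb R^d$ and every $0<\varepsilon<\varepsilon_0$.*

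*(i) If $A\subset P^{\oplus\varepsilon}$, then $\operatorname{Cech}_A(P,\alpha)$ collapses to a triangulation of $A$.*

*(ii) If $d_H(A,P)\le\varepsilon$, then $\operatorname{Cech}(P,\alpha)$ collapses to a triangulation of $A$.*

*(iii) If $d_H(A,P)\le\varepsilon$ and $\vartheta\alpha<\operatorname{Reach}(A)$, then $\operatorname{Rips}(P,\alpha)$ collapses to a triangulation of $A$.*

*Proof.* The set $A$ is compact, since it has a finite triangulation. Choose $0<\rho<\min\{\rho_0,\ \alpha,\ \alpha/\eta_0,\ \alpha\eta_0/4\}$ and a $(\rho,\eta_0\rho)$-nice triangulation $T$, with its homeomorphism $h$ and covering $\mathcal C$. Lemma 4 with $\delta=\eta_0\rho$ gives

$$
C_v\ \subset\ A\cap\operatorname{Hull}_\alpha(C_v)\ \subset\ h(\operatorname{St}_T(v))\qquad\text{for all }v\in V.
$$

The two outer families have nerve $T$, hence so does the middle one. Thus $\mathcal C$ is $\alpha$-robust.

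Take $0<\varepsilon_0\le\alpha-\rho$ such that the points $h(v)$ are pairwise at distance at least $2\varepsilon_0$. If $A\subset P^{\oplus\varepsilon}$, pick $f(v)\in P$ within distance $\varepsilon$ of $h(v)$ for each $v$. Then $f$ is injective, and $C_v\subset B^\circ(h(v),\rho)\subset B^\circ(f(v),\alpha)$. Theorem 2 gives $\operatorname{Cech}_A(P,\alpha)\searrow f(T)$, which proves (i).

For (ii), let $\gamma=\alpha$, and for (iii), let $\gamma=\vartheta\alpha$. Fix a real number $r$ with $\gamma<r\le\operatorname{Reach}(A)$. At $\varepsilon=0$, we have $\beta(\gamma)=r-\sqrt{r^2-\gamma^2}<\gamma$, and therefore also $\sqrt{\gamma^2+\beta(\gamma)^2}<\sqrt2\,\gamma\le2\alpha$. So the inequalities required by Theorem 1 hold strictly at $\varepsilon=0$. After decreasing $\varepsilon_0$, they hold for all $\varepsilon<\varepsilon_0$. Theorem 1 followed by (i) proves (ii) and (iii). ∎

## 7 Discussion

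We end with three comments.

(1) The range $\alpha<\operatorname{Reach}(A)$ in Theorem 3(ii) improves on the range $\alpha<\operatorname{Reach}(A)/\sqrt2$ that follows from [3]. It cannot be enlarged in general. If $P$ lies on a circle whose radius is $\alpha$, then $\operatorname{Cech}(P,\alpha)$ is a full simplex, which does not collapse to a circle.

(2) Nice triangulability is used only to supply an $\alpha$-robust covering with small cells whose nerve triangulates $A$. We have not revisited the examples given in [3], and our argument does not settle the conjecture made there that every compact smooth submanifold is nicely triangulable.

(3) The order of the collapses is explicit, but it depends on $A$ through the smallest enclosing $A$-balls, and on the covering. Can values and pivots satisfying Lemma 3, and leading to a triangulation, be computed from the sample alone?

## References

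[1] D. Attali, M. Clémot, B. B. Dornelas and A. Lieutier. When alpha-complexes collapse onto codimension-1 submanifolds. In *Proc. 41st Symposium on Computational Geometry*, 2025. arXiv:2411.10388.

[2] D. Attali and A. Lieutier. Reconstructing shapes with guarantees by unions of convex sets. In *Proc. 26th Symposium on Computational Geometry*, 2010.

[3] D. Attali and A. Lieutier. Geometry-driven collapses for converting a Čech complex into a triangulation of a nicely triangulable shape. *Discrete Comput. Geom.* 54, 2015. Statements are numbered as in arXiv:1304.3680.

[4] D. Attali, A. Lieutier and D. Salinas. Vietoris–Rips complexes also provide topologically correct reconstructions of sampled shapes. *Comput. Geom.* 46, 2013.

[5] D. Attali, A. Lieutier and D. Salinas. When convexity helps collapsing complexes. In *Proc. 35th Symposium on Computational Geometry*, 2019.

[6] U. Bauer and H. Edelsbrunner. The Morse theory of Čech and Delaunay complexes. *Trans. Amer. Math. Soc.* 369, 2017. arXiv:1312.1231.

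[7] A. Chen, F. Frick and A. Shiu. Neural codes, decidability, and a new local obstruction to convexity. *SIAM J. Appl. Algebra Geom.* 3, 2019.

[8] H. Federer. Curvature measures. *Trans. Amer. Math. Soc.* 93, 1959.

[9] R. Forman. Morse theory for cell complexes. *Adv. Math.* 134, 1998.

[10] R. A. Jeffs and I. Novik. Convex union representability and convex codes. *Int. Math. Res. Not.*, 2021. arXiv:1808.03992.

[11] H. Jung. Über die kleinste Kugel, die eine räumliche Figur einschliesst. *J. Reine Angew. Math.* 123, 1901.

[12] J. Kim, J. Shin, F. Chazal, A. Rinaldo and L. Wasserman. Homotopy reconstruction via the Čech complex and the Vietoris–Rips complex. In *Proc. 36th Symposium on Computational Geometry*, 2020. arXiv:1903.06955.

[13] B. Ricceri. On a minimax theorem: an improvement, a new proof and an overview of its applications. *Minimax Theory Appl.* 2, 2017.

[14] G. Wegner. $d$-collapsing and nerves of families of convex sets. *Arch. Math.* 26, 1975.
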